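\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Lu}{\text{\upshape\L}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\lex}{\times_{\mathrm{lex}}}
\newcommand{\id}[1]{\langle #1\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title[Extensions and structural completeness in basic logic]{Lattices of extensions and structural completeness in H\'ajek's basic logic}
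\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all axiomatic extensions of H\'ajek's basic logic $\mathbf{BL}$ by the size of their lattices of finitary extensions. A variety of BL-algebras is $\mathcal Q$-universal if it contains the standard MV-algebra $\I$ or the ordinal sum $\two\oplus\I$. Otherwise it has at most countably many subquasivarieties, all finitely based and decidable, and two further chains determine whether their number is finite. We also describe, by excluded chains, all hereditarily structurally complete axiomatic extensions of $\mathbf{BL}$. For extensions by finitely many axioms, structural completeness is hereditary and decidable. This is not a feature of $\mathbf{BL}$ in general: there is a continuum of structurally complete varieties of BL-algebras that are $\mathcal Q$-universal. The main tool is a decomposition theorem valid in every quasivariety of BL-algebras.
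\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two related questions about a propositional logic: which logics can be obtained from it by adding rules, and whether this can be done without adding theorems. A rule that adds no theorems is \emph{admissible}. A logic that derives all its admissible rules is \emph{structurally complete}, and it is \emph{hereditarily} so if the same holds for all its extensions. Citkin \cite{Ci} and Rybakov \cite{Ry} determined, by means of excluded algebras, the hereditarily structurally complete intermediate and transitive modal logics. At the opposite extreme are the logics whose algebras form a $\mathcal Q$-universal class. Their lattices of extensions are as complicated as a finite language allows.

In fuzzy logic, the natural setting for these questions is the family of axiomatic extensions of H\'ajek's basic logic $\mathbf{BL}$ \cite{Ha}. It has the size of the continuum and includes the logic of each continuous t-norm. G\"odel logic and product logic are hereditarily structurally complete \cite{DW,CM}, whereas the variety of MV-algebras is $\mathcal Q$-universal \cite{AD}. Admissibility in \L ukasiewicz logic and its extensions is treated in \cite{Je,Gi16}, and locally finite quasivarieties of MV-algebras in \cite{GT}. For locally finite varieties of BL-algebras, structural completeness can be approached through projectivity \cite{Dz,AU1,AU2}. Aglian\`o \cite{Ag} described the primitive varieties of Wajsberg hoops, see also \cite{AgMa}. Gispert, Hanikov\'a, Moraschini and Stronkowski \cite{GHMS} studied both questions for the three main t-norm logics expanded with rational constants. They proved, in particular, that rational product algebras are $\mathcal Q$-universal and that structural completeness is hereditary above these three logics.

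We address the same questions for the whole family of axiomatic extensions of $\mathbf{BL}$, in its original language. It turns out that there are exactly two minimal $\mathcal Q$-universal varieties of BL-algebras. In a variety containing neither of them, every quasivariety is finitely based and decidable. Thus nothing lies between countability and $\mathcal Q$-universality. We then obtain the counterpart of Citkin's theorem: a variety of BL-algebras is hereditarily structurally complete exactly when it omits the chains $\Lu_p$ and $\two\oplus\Lu_p^\infty$ for all primes $p$. For finitely based varieties this condition is equivalent to structural completeness. Without a finite basis the equivalence fails, even for a continuum of varieties. We do not obtain a criterion for plain structural completeness in that case.

Our starting point is the decomposition of BL-chains into ordinal sums of Wajsberg hoops, due to Aglian\`o and Montagna \cite{AM}. A quasivariety need not be generated by chains. We show, however, that it is always generated by iterated sums of Wajsberg hoops in which each summand is attached along a single prime filter of the preceding one. The layer-by-layer evaluation of formulas used here is in the spirit of the description of free BL-algebras by Aguzzoli and Bova \cite{AB}. When ranks are bounded, rules distinguish only finitely many kinds of summands, and Higman's lemma applies.

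Sections \ref{S2} and \ref{S3} fix the background. Section \ref{S4} contains the decomposition theorem and Section \ref{S5} the finiteness theorem for summands. Lattices of extensions are classified in Section \ref{S6} (Theorem \ref{T:main}). Section \ref{S7} deals with structural completeness (Theorems \ref{T:HSC}, \ref{T:fb} and \ref{T:wildSC}), its decidability, and the logics of continuous t-norms.

\section{Quasivarieties and structural completeness}\label{S2}

We write $\VV(\K)$ and $\QQ(\K)$ for the variety and the quasivariety generated by $\K$, and $\mathcal Q(\K)$ for the lattice of subquasivarieties of a quasivariety $\K$. All logics are finitary. The lattice of extensions of $\mathbf{BL}$ is dual to that of quasivarieties of BL-algebras, and axiomatic extensions correspond to varieties. We use logical terminology for both sides; see \cite{Be} and \cite[Secs.\ 2--3]{GHMS}.

Since conjunction is available, a \emph{rule} can be written $\gamma\rhd\varphi$. It is \emph{refuted} in $A$ if $\gamma(\vec a)=1$ and $\varphi(\vec a)\ne1$ for some $\vec a$ in $A$, and \emph{valid} otherwise. A quasivariety $\K$ is determined by its valid, or \emph{derivable}, rules. A rule is \emph{admissible} in $\K$ if it is valid in the free algebra $F_\K(\omega)$. It is \emph{active} if some substitution instance of its premise is a theorem. In a nontrivial $\K$, the premise of an active rule is satisfiable in the two-element Boolean algebra $\two$.

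The quasivariety $\K$ is \emph{structurally complete} (SC) if all admissible rules are derivable, that is, if $\K=\QQ(F_\K(\omega))$. It is \emph{actively structurally complete} (ASC) if all active admissible rules are derivable. Either property is \emph{hereditary} if it holds in all subquasivarieties. A variety is hereditarily SC (HSC) if and only if all its subquasivarieties are varieties.

A quasivariety $\K$ is \emph{$\mathcal Q$-universal} if, for every quasivariety $\mathsf M$ of finite type, $\mathcal Q(\mathsf M)$ is a homomorphic image of a sublattice of $\mathcal Q(\K)$. Then $\mathcal Q(\K)$ is uncountable and satisfies no nontrivial lattice equation. Let $\mathcal S$ be the lattice of those families of finite sets of odd primes that contain $\emptyset$ and are closed under binary unions.

\begin{Theorem}[{\cite{AD}, see \cite[Thm.\ 5.6]{GHMS}}]\label{T:AD}
If $\mathcal S$ is the image of $\mathcal Q(\mathsf M)$ under a homomorphism of bounded lattices, then every quasivariety containing $\mathsf M$ is $\mathcal Q$-universal.
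\end{Theorem}

A \emph{subword} of a word is obtained by deleting any of its letters.

\begin{Theorem}[\cite{Hi,NW}]\label{T:Higman}
Over a finite alphabet, every set of words closed under subwords is defined by finitely many excluded subwords. Ordered by inclusion, these sets have no infinite descending chains and no infinite antichains.
\end{Theorem}

\section{Fuzzy logic}\label{S3}

We regard BL-algebras in the language $\cdot,\to,0,1$, the lattice operations being definable. Their $0$-free subreducts are the \emph{basic hoops}, and those of MV-algebras are the \emph{Wajsberg hoops} \cite{AFM}. By an \emph{algebra} we mean a BL-algebra or a basic hoop.

Congruences correspond to filters. A filter $P$ of $A$ is \emph{prime} if $A/P$ is a chain, possibly trivial. Every algebra is a subdirect product of chains. More precisely, a filter disjoint from a set closed under $\lor$ extends to a prime filter disjoint from that set. The \emph{ordinal sum} $L\oplus U$ of a chain $L$ and a basic hoop $U$ identifies the two units and sets $a\cdot b=b\to a=a$ and $a\to b=1$ for $a\in L\smallsetminus\{1\}$ and $b\in U$.

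All $\ell$-groups are abelian, and an \emph{o-group} is a totally ordered one. Let $\Gamma$ be Mundici's equivalence between unital $\ell$-groups and MV-algebras \cite{CDM}. Put
\[
\I=\Gamma(\mathbb R,1),\qquad \Lu_d=\Gamma(\Z,d),\qquad \Lu_{d,k}=\Gamma(\Z\lex\Z,(d,k)),\qquad \Lu_d^\infty=\Lu_{d,0}.
\]
We use the same names for their hoop reducts. An MV-chain has \emph{rank} $d$ if its simple quotient is $\Lu_d$, and infinite rank if that quotient is infinite. We shall use the following facts.

\begin{enumerate}[(F1)]
\item Every nontrivial chain is uniquely an ordinal sum of nontrivial Wajsberg chains, its \emph{components}. A BL-chain has a first component, which is an MV-chain. A finitely generated chain has finitely many components \cite{AM}.
\item A Wajsberg chain is either the reduct of an MV-chain or \emph{cancellative}, that is, the negative cone of an o-group \cite{BF}.
\item $\I$ generates the variety of MV-algebras and, as a hoop, that of Wajsberg hoops \cite{CDM,AFM}.
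\item All nonsimple MV-chains of rank $d$ generate the same variety \cite{Ko}, \cite[Sec.\ 8.3]{CDM}. Hence so do their hoop reducts.
\item All nontrivial o-groups satisfy the same universal sentences \cite{GK}.
\end{enumerate}

Term functions of $\I$ are continuous. Therefore, if a variety of MV-algebras or of Wajsberg hoops omits $\I$, the ranks of its bounded chains have a finite bound. Such a bound can be expressed by a familiar kind of term (cf.\ \cite{AP}):
\[
\varepsilon_n(x)=(x^n\to x^{2n})\to x^n.
\]

\begin{Lemma}\label{L:eps}
In a cancellative chain, $\varepsilon_n$ is constantly $1$. In an MV-chain of rank less than $n$, it is $1$ on the maximal filter and $0$ elsewhere. Conversely, an MV-chain satisfying $\varepsilon_n^2\approx\varepsilon_n$ has rank at most $2n$.
\end{Lemma}

\begin{proof}
In a cancellative chain, and in the maximal filter of an MV-chain, $x^n\to x^{2n}=x^n$. Outside the maximal filter of a chain of rank less than $n$, we have $x^n=0$. Lastly, a subalgebra of $\I$ of rank greater than $2n$ contains an $x$ with $1-\frac1n<x<1-\frac1{2n}$. Then $\varepsilon_n(x)$ is twice $x^n$ and lies in $(0,1)$, so it is not idempotent.
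\end{proof}

Let $\mathsf{BL}_n$ be the variety of BL-algebras satisfying $\varepsilon_n^2\approx\varepsilon_n$.

\section{Ordinal sums along prime filters}\label{S4}

A \emph{pointed algebra} is an algebra together with a prime filter. Given a pointed algebra $(W,P)$ with $P$ proper and a basic hoop $U$, let
\[
W\oplus_PU=\{(w,u)\in W\times U: w\in P\text{ or }u=1\}.
\]
For $\circ\in\{\cdot,\to\}$, put
\[
(w,u)\circ(w',u')=\begin{cases}(w\circ w',u\circ u')&\text{if }w,w'\in P,\\ (w\circ w',1)&\text{otherwise.}\end{cases}
\]
This is an algebra in the language of $W$, because it is a subdirect product of $W$ and $W/P\oplus U$. It contains $W$ as a subalgebra and $U$ as a subhoop. If $W$ is a BL-algebra, it also contains $\two\oplus U$. The construction is functorial in $U$, and it is the usual ordinal sum when $P=\{1\}$. If $R$ is a prime filter of $U$, then $P\times R$ is a prime filter of the sum, with quotient $W/P\oplus U/R$.

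\begin{Definition}
A \emph{hoop letter} (resp.\ \emph{MV-letter}) is a finitely generated Wajsberg hoop (resp.\ MV-algebra) pointed by a proper prime filter. The trivial pointed hoop is the \emph{empty hoop comb}. If $(W,P)$ is a hoop letter (resp.\ MV-letter) and $(U,R)$ is a hoop comb, then $(W\oplus_PU,P\times R)$ is a \emph{hoop comb} (resp.\ \emph{BL-comb}).
\end{Definition}

Thus a comb is given by a sequence of letters $(W_0,P_0),\dots,(W_k,P_k)$. Its quotient by the distinguished filter is the chain $W_0/P_0\oplus\dots\oplus W_k/P_k$, which we call its \emph{spine}.

\begin{Theorem}\label{T:comb}
Let $R$ be a proper prime filter of a finitely generated algebra $A$. There are a comb $C\in\QQ(A)$ and a homomorphism $A\to C$ that induces an isomorphism between $A/R$ and the spine of $C$. Consequently, every quasivariety of BL-algebras or of basic hoops is generated by the combs it contains.
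\end{Theorem}

Before proving this, we explain how formulas are evaluated in a sum. Fix a finite set of formulas closed under subformulas. The \emph{pattern} of a tuple $\vec w$ in $(W,P)$ is the set $\Pi$ of those formulas $t$ in this set for which $t(\vec w)\in P$. Define $0$-free formulas $t^\Pi$ as follows: $x^\Pi=x$ for a variable $x\in\Pi$; $(s\circ t)^\Pi=s^\Pi\circ t^\Pi$ if $s,t\in\Pi$; and $t^\Pi=1$ in all other cases. By induction, in $W\oplus_PU$ we have
\begin{equation}\label{E:pattern}
t(\vec w,\vec u)=(t(\vec w),t^\Pi(\vec u)).
\end{equation}
Variables outside $\Pi$ do not occur in $t^\Pi$. Hence we may pair $\vec w$ with an arbitrary tuple $\vec u$, tacitly resetting $u_j$ to $1$ when $w_j\notin P$.

\begin{Lemma}\label{L:fibre}
\ 
\begin{enumerate}[\normalfont(i)]
\item If $U'\in\QQ(U)$, then $W\oplus_PU'\in\QQ(W\oplus_PU)$.
\item For each nontrivial chain $L$ in a variety $\V$ of BL-algebras, $\V_L=\{U:L\oplus U\in\V\}$ is a variety of basic hoops. If $\V$ is finitely based, only finitely many varieties are of the form $\V_L$.
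\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Let $(\vec w,\vec u')$ refute $\gamma\rhd\varphi$ in $W\oplus_PU'$. If $\varphi(\vec w)\ne1$, the rule is refuted in $W$. Otherwise, $\gamma^\Pi\rhd\varphi^\Pi$ is refuted in $U'$, hence by some $\vec u$ in $U$. Then $(\vec w,\vec u)$ refutes $\gamma\rhd\varphi$.

(ii): By \eqref{E:pattern}, $\V_L$ is axiomatized by the equations $t^\Pi\approx1$, where $t\approx 1$ is an axiom of $\V$ and $\Pi$ is a pattern realized in $L$. Each formula has finitely many possible patterns.
\end{proof}

A \emph{query} is a triple $(\gamma,\Theta,\Xi)$ consisting of a formula and two finite sets of formulas. A pointed algebra $(A,P)$ \emph{solves} it if, for some $\vec a$,
\[
\gamma(\vec a)=1,\qquad \theta(\vec a)\in P\ \ (\theta\in\Theta),\qquad \xi(\vec a)\notin P\ \ (\xi\in\Xi).
\]
We write $(A,P)\preceq(A',P')$ if every query solved by the former is solved by the latter. This holds, for instance, if $P$ is the preimage of $P'$ under a homomorphism. Pointed algebras that solve the same queries have the same \emph{type}.

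\begin{Lemma}\label{L:compare}
Let $C$ and $C'$ be BL-combs with letters $\ell_0,\dots,\ell_k$ and $\ell'_0,\dots,\ell'_m$. If there are $0=i_0<\dots<i_k\le m$ with $\ell_j\preceq\ell'_{i_j}$ for all $j$, then $C\preceq C'$. Moreover, solvability of a query in a comb reduces effectively to that of finitely many queries in its letters.
\end{Lemma}

\begin{proof}
By \eqref{E:pattern}, $(W\oplus_PU,P\times R)$ solves $(\gamma,\Theta,\Xi)$ if and only if there is a set $\Pi\supseteq\Theta$ of subformulas such that
\begin{itemize}
\item some $\vec w$ in $(W,P)$ has pattern $\Pi$ and satisfies $\gamma(\vec w)=1$, and
\item $(U,R)$ solves $(\gamma^\Pi,\Theta^\Pi,(\Xi\cap\Pi)^\Pi)$.
\end{itemize}
The first condition is itself a query. This gives the effective reduction, and shows that the sum is monotone for $\preceq$ in both arguments. Furthermore, $(U,R)\preceq(W\oplus_PU,P\times R)$ for every hoop letter $(W,P)$, and the empty comb is below every pointed hoop. The first assertion follows by induction.
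\end{proof}

\begin{proof}[Proof of Theorem \ref{T:comb}]
For hoops we use induction on the number of generators, allowing also $R=A$, in which case the empty comb will do. The inductive step will also reduce the case of BL-algebras to that of hoops. Consider the terms
\[
\delta(z,x)=(x\to z)\to(x\land z),\qquad \rho(z,x)=\delta(z,x)\to x.
\]
We have $\delta(1,x)=x$ and $\rho(1,x)=\delta(z,1)=1$. If $z\ne1$ lies in the first component of a chain, then $\delta(z,-)$ is the retraction that fixes this component and sends the rest to $1$. On the other hand, $\rho(z,-)$ sends this component to $1$ and fixes the rest.

Let $z=0$ if $A$ is a BL-algebra, and let $z$ be the meet of the generators otherwise. In each nontrivial chain quotient of $A$, the image of $z$ lies in the first component and is not $1$. So $\pi=\delta(z,-)$ is a retraction of $A$ onto a finitely generated Wajsberg hoop or MV-algebra $W$. For each proper prime filter $F$ of $A$, the first component of $A/F$ is $W/(F\cap W)$.

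Put $P=R\cap W$ and $D=\pi^{-1}[P]$. Let $Y$ be the set of prime filters $F$ of $A$ with $F\cap W=P$. For $F\in Y$, an element $a$ belongs to $D$ exactly when $a/F$ is $1$ or lies above the first component. Let $U$ be the image of the hoop $D$ in $\prod_{F\in Y}A/F$, and write $[a]$ for the image of $a$. Define $k\colon A\to W\oplus_PU$ by
\[
k(a)=(\pi(a),[a])\ \text{ if }a\in D,\qquad k(a)=(\pi(a),1)\ \text{ otherwise.}
\]
Computing in the chains $A/F$ with $F\in Y$ shows that $k$ is a homomorphism. Hence, by \eqref{E:pattern}, $U$ is generated by the images of those generators of $A$ that lie in $D$. In the hoop case this omits at least one generator, since $z\notin D$. As $R\in Y$, the set $R'=\{[a]:a\in D\cap R\}$ is a prime filter of $U$, and $k$ induces an isomorphism $A/R\cong W/P\oplus U/R'$.

\begin{Claim}
$W\oplus_PU\in\QQ(A)$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Let $(\vec w,\vec u)$ refute $\gamma\rhd\varphi$, and let $\Pi$ be the pattern of $\vec w$. Choose $b_j\in D$ with $[b_j]=u_j$, taking $b_j=1$ if $w_j\notin P$. The element $c=\gamma^\Pi(\vec b)$ belongs to every $F\in Y$.

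There are $e\in P$ and $e'\in W\smallsetminus P$ with $e\le e'\lor c$. Otherwise, the filter generated by $P$ would extend to a prime filter disjoint from the join-closed set $\{e'\lor c:e'\in W\smallsetminus P\}$. This would be a member of $Y$ omitting $c$. By decreasing $e$ within $P$ and increasing $e'$ within $W\smallsetminus P$, we also arrange that $e\le\pi(b_j)$ for all $j$, that $e\le t(\vec w)$ for $t\in\Pi$, and that $t(\vec w)\le e'$ for the remaining subformulas $t$.

Let $N\supseteq Y$ be the set of prime filters of $A$ that contain $e$ and omit $e'$. Put
\[
b_j'=\delta(e,\rho(e',b_j)),\qquad a_j=w_j\cdot b_j'.
\]
Since $e,e'\in W$, the description of $\delta$ and $\rho$ gives $b_j'/F=b_j/F$ for $F\in N$, and $b_j'/F=1$ for all other primes $F$. It also gives $\pi(b_j')=1$, whence $\pi(a_j)=w_j$.

If $F\notin N$, then $\gamma(\vec a)/F=\gamma(\vec w)/F=1$. If $F\in N$, then $\vec w$ has pattern $\Pi$ with respect to $F\cap W$, and each $b_j/F$ is $1$ or lies above the first component. So \eqref{E:pattern} yields $t(\vec a)/F=t^\Pi(\vec b)/F$ for $t\in\Pi$. In particular $\gamma(\vec a)/F=c/F=1$, because $e\le e'\lor c$. Thus $\gamma(\vec a)=1$.

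If $\varphi(\vec w)\ne1$, then $\pi(\varphi(\vec a))\ne1$. Otherwise $\varphi\in\Pi$ and $\varphi^\Pi(\vec u)\ne1$, so $\varphi(\vec a)/F\ne1$ for some $F\in Y$. In both cases $\vec a$ refutes the rule in $A$.
\end{proof}

By the inductive hypothesis, there are a comb $C'\in\QQ(U)$ and a homomorphism $U\to C'$ that identifies $U/R'$ with the spine of $C'$. The comb $C=W\oplus_PC'$ belongs to $\QQ(A)$, by the Claim and Lemma \ref{L:fibre}(i). The composite $A\to W\oplus_PU\to C$ is as required. As $R$ varies, these homomorphisms separate the elements of $A$, which proves the last assertion.
\end{proof}

\section{Wajsberg hoops of bounded rank}\label{S5}

In this section we prove the following.

\begin{Theorem}\label{T:letters}
For each $n$, the letters that satisfy $\varepsilon_n^2\approx\varepsilon_n$ have only finitely many types.
\end{Theorem}

We first translate the problem into $\ell$-groups. For an $\ell$-group $G$, an element $\kappa\in G$ and $d\ge1$, put
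\[
W(G,d,\kappa)=\Gamma(\Z\lex G,(d,\kappa)).
\]
Call an $\ell$-ideal $P$ of $G$ \emph{prime} if $G/P$ is totally ordered, allowing $P=G$. These ideals correspond to the proper prime filters $\{(d,\kappa-g):0\le g\in P\}$ of $W(G,d,\kappa)$, and we identify the two. The next lemma is close to the structure theory in \cite{CR}; we include the short proof.

\begin{Lemma}\label{L:product}
A finitely generated Wajsberg hoop $W$ satisfying $\varepsilon_n^2\approx\varepsilon_n$ is the direct product of a cancellative hoop and finitely many algebras $W(G,d,\kappa)$ with $d\le2n$. If $W$ is bounded, the cancellative factor is trivial.
\end{Lemma}

\begin{proof}
Write $\varepsilon=\varepsilon_{2n+1}$, and let $b$ be the product of the values of $\varepsilon$ at the generators. By Lemma \ref{L:eps}, in each chain quotient either $b$ is the least element, or $b=1$ and the chain is cancellative. So $w\mapsto(w\lor b,b\to w)$ is an isomorphism onto the product of the MV-algebra $M=[b,1]$ and a cancellative hoop. Its inverse is multiplication.

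Since $M$ is finitely generated and ranks are bounded, $M$ has finitely many maximal filters. For each of them choose an element $a$ that belongs to no other. Then $\varepsilon(a)$ is $1$ modulo the prime filters below the given maximal filter, and $0$ modulo the other proper primes. These Boolean elements decompose $M$ into factors with a unique maximal filter.

Such a factor is $\Gamma(H,u)$, where $H$ has a unique maximal $\ell$-ideal $G$ and $H/G\cong\Z$. As a group, $H\cong\Z\times G$. An element with positive first coordinate is positive in every totally ordered quotient of $H$. Hence the order is lexicographic.
\end{proof}

\begin{Lemma}\label{L:coord}
Fix $d$ and a query. Its solvability in $(W(G,d,\kappa),P)$ is equivalent to a finite disjunction, independent of $G,\kappa$ and $P$, of conditions
\begin{equation}\label{E:system}
\exists\vec g\ \big(s(\kappa,\vec g)=0,\quad s_j(\kappa,\vec g)\in P\ \ (j\in J),\quad s_j(\kappa,\vec g)\notin P\ \ (j\in J')\big),
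\end{equation}
where $s$ and the finitely many $s_j$ are $\ell$-group terms. Moreover, solvability depends on $\kappa$ only modulo $dG$.
\end{Lemma}

\begin{proof}
Write the unknowns as $(k_i,g_i)$. There are finitely many choices of $k_i\in\{0,\dots,d\}$. Once these are fixed, each formula has a fixed first coordinate, and its second coordinate is an $\ell$-group term in $\kappa,\vec g$. The conditions of the query, together with $(0,0)\le(k_i,g_i)\le(d,\kappa)$, are then either false or of the displayed form. Lastly, $(k,g)\mapsto(k,g+kh)$ is an isomorphism $W(G,d,\kappa)\to W(G,d,\kappa+dh)$ that respects $P$.
\end{proof}

We shall put these conditions in simplicial form. A \emph{complex} will be a finite abstract simplicial complex $\Delta$, including the empty face, with an integer weight $\lambda_v$ on each vertex $v$.

\begin{Definition}
A \emph{$(\Delta,d)$-representation} of $\kappa\in G$ is a family of elements $g_v\ge0$ of $G$, indexed by the vertices, such that
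\[
\kappa\equiv\sum_v\lambda_vg_v\pmod{dG}\qquad\text{and}\qquad\bigwedge_{v\in S}g_v=0\ \text{ for each nonface }S.
\]
Its \emph{carrier} at a prime $P$ is the face $\{v:g_v\notin P\}$. Let $\Rep(\Delta,d)$ be the class of pairs $(G,\kappa)$ that admit a representation. Let $\Rep(\Delta,d,\sigma)$ be the class of triples $(G,\kappa,P)$ that admit one with carrier $\sigma$ at $P$.
\end{Definition}

\begin{Proposition}\label{P:finite}
For fixed $d$, there are only finitely many classes $\Rep(\Delta,d,\sigma)$.
\end{Proposition}

The proof requires two lemmas. Below, $\id{X}$ is the $\ell$-ideal generated by $X$, and $\equiv$ is congruence modulo $dG$. Calling elements \emph{disjoint} includes that they are nonnegative. We shall often use that an $\ell$-ideal containing $dh$ contains $h$.

\begin{Lemma}\label{L:cut}
Let $u_1,\dots,u_k\ge0$ and $0\le\kappa\in\id{u_1,\dots,u_k}$. There are pairwise disjoint $\kappa_i\in\id\kappa\cap\id{u_i}$ with $\kappa\equiv\sum\kappa_i$. If $P$ is prime and $u_1/P$ is the largest of the $u_i/P$, we can ensure that $\kappa_1/P=\kappa/P$.
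\end{Lemma}

\begin{proof}
The case $k\le1$ is trivial. Otherwise choose $N$ with $\kappa\le N\sum u_i$, and put
\[
a=\kappa\land kNu_1,\qquad b=\kappa-a,\qquad f=\kappa-db=a-(d-1)b.
\]
Then $0\le b\le\kappa\land N(u_2+\dots+u_k)$, $f^+\le a$ and $f^-\le(d-1)b$. Moreover,
\[
\kappa\equiv f\equiv f^++(d-1)f^-.
\]
Take $\kappa_1=f^+$ and apply the inductive hypothesis to $(d-1)f^-$ and $u_2,\dots,u_k$. The resulting elements lie in $\id{f^-}$, so they are disjoint from $\kappa_1$. If $u_1/P$ is largest, then $b\in P$, whence $\kappa_1/P=\kappa/P$.
\end{proof}

For a nonempty face $\tau$, let $\lk\tau$ be the complex of faces $\eta$ with $\eta\cap\tau=\emptyset$ and $\eta\cup\tau\in\Delta$. Let $d_\tau$ be the greatest common divisor of $d$ and the weights of the vertices of $\tau$. Representations can be assembled in two ways.

\begin{enumerate}[(A)]
\item If pairwise disjoint elements $\kappa_i$ have $(\Delta,d)$-representations inside the respective ideals $\id{\kappa_i}$, then the vertexwise sum represents $\sum\kappa_i$. Indeed, at most one $\kappa_i$ survives in any totally ordered quotient. The carrier of the sum is the union of the carriers.
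\item A $(\lk\tau,d_\tau)$-representation $(g_w)$ of $\kappa\ge0$ inside $\id\kappa$ extends to a $(\Delta,d)$-representation inside $\id\kappa$. Write $\kappa-\sum\lambda_wg_w=d_\tau h$, and choose integers $\alpha_v$ with $\sum_{v\in\tau}\alpha_v\lambda_v=d_\tau$ modulo $d$. Put $g_v=\alpha_vh+d(|\alpha_vh|+\kappa)$ for $v\in\tau$, and $g_v=0$ on the remaining vertices. If $\kappa\notin P$, this adds exactly $\tau$ to the carrier. If $\kappa\in P$, the carrier is empty.
\end{enumerate}

\begin{Lemma}\label{L:local}
Let $\kappa$ have a $(\Delta,d)$-representation with carrier $\sigma$ at $P$. Let $I$ be an $\ell$-ideal containing $\kappa$, with $I\nsubseteq P$ if $\sigma\ne\emptyset$. Let $T$ consist of the faces $\{v\}$ with $d\nmid\lambda_v$, together with $\sigma$ if $\sigma$ is nonempty and contains no such $v$.
\begin{enumerate}[\normalfont(i)]
\item There are pairwise disjoint $\kappa_\tau\in I$ with $\kappa\equiv\sum_{\tau\in T}\kappa_\tau$ such that each $\kappa_\tau$ has a $(\lk\tau,d_\tau)$-representation inside $\id{\kappa_\tau}$. If $\sigma=\emptyset$, all $\kappa_\tau$ lie in $P$. Otherwise exactly one $\kappa_\tau$ lies outside $P$; for it, $\tau\subseteq\sigma$ and the representation has carrier $\sigma\smallsetminus\tau$.
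\item $\kappa$ has a $(\Delta,d)$-representation inside $I$ with carrier $\sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (A) and (B), (i) implies (ii). We prove (i) by induction on the number of vertices, so we may use (ii) for links.

Let $(g_v)$ be the given representation, $u_\tau=\bigwedge_{v\in\tau}g_v$, and $J=\id{u_\tau:\tau\in T}$. The element $\kappa'=\sum_{d\nmid\lambda_v}\lambda_vg_v$ lies in $J$, and $\kappa-\kappa'=dh$ for some $h$. Then $h\in I+J$, say $h=h_1+h_2$ with $h_1\in I$ and $h_2\in J$. So $\kappa-dh_1=\kappa'+dh_2\in I\cap J$. If $\sigma\ne\emptyset$, neither $I$ nor $J$ is contained in $P$, hence $I\cap J\nsubseteq P$. Replacing $\kappa$ by a congruent element, we may therefore assume that $0\le\kappa\in I\cap J$, and that $\kappa\notin P$ if $\sigma\ne\emptyset$.

Apply Lemma \ref{L:cut} to the elements $u_\tau$, listing first one that is largest modulo $P$. We obtain pairwise disjoint $\kappa_\tau\in I\cap\id{u_\tau}$ with sum congruent to $\kappa$. If $\sigma=\emptyset$, they all lie in $J\subseteq P$. Otherwise the first lies outside $P$, which forces its face to be contained in $\sigma$. The others lie in $P$ by disjointness.

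Fix $\tau$ and pass to the quotient of $G$ by the polar $\kappa_\tau^\perp=\{g:|g|\land\kappa_\tau=0\}$. There $\kappa_\tau$ is congruent to $\sum\lambda_vg_v$ modulo $d$. If $S\cap\tau=\emptyset$ and $S\cup\tau\notin\Delta$, then $\bigwedge_{v\in S}g_v$ is disjoint from $u_\tau$ and so vanishes in the quotient. Thus the $g_v$ indexed by the vertices of $\lk\tau$ form a $(\lk\tau,d_\tau)$-representation of $\kappa_\tau$ in the quotient. If $\kappa_\tau\notin P$, then $\kappa_\tau^\perp\subseteq P$ and the carrier is $\sigma\smallsetminus\tau$. If $\kappa_\tau\in P$, use the improper prime instead of $P$.

By (ii) for $\lk\tau$, this representation can be moved into the ideal generated by the image of $\kappa_\tau$. The quotient map takes $\id{\kappa_\tau}$ isomorphically onto that ideal, so the representation lifts to $\id{\kappa_\tau}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:finite}]
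We first count the classes $\Rep(\Delta,d)$. By Lemma \ref{L:local}(ii) and (A), each is closed under sums of disjoint elements. Let
\[
\mathcal X=\{\Rep(\lk\{v\},d_{\{v\}}):d\nmid\lambda_v\}.
\]
By Lemma \ref{L:local}, (A) and (B), $(G,\kappa)\in\Rep(\Delta,d)$ if and only if $\kappa\equiv\sum_{X\in\mathcal X}\kappa_X$ for some pairwise disjoint $\kappa_X$ with $(G,\kappa_X)\in X$. So $\Rep(\Delta,d)$ is determined by $d$ and $\mathcal X$. The moduli occurring in $\mathcal X$ are proper divisors of $d$. By induction on $d$, there are finitely many classes $\Rep(\Delta,d)$.

Next, $(G,\kappa,P)\in\Rep(\Delta,d,\emptyset)$ if and only if $(G,\kappa)\in\Rep(\Delta,d)$ and $\kappa\in P+dG$. For the nontrivial direction, replace $\kappa$ by a congruent element of $P$ and apply Lemma \ref{L:local}(ii) to the ideal $P$ and the improper prime. Hence there are finitely many classes with empty carrier.

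Finally, let $\sigma\ne\emptyset$ and
\[
\mathcal Y=\{\Rep(\lk\tau,d_\tau,\sigma\smallsetminus\tau):\emptyset\ne\tau\subseteq\sigma,\text{ and }d_\tau<d\text{ or }\tau=\sigma\}.
\]
Then $(G,\kappa,P)\in\Rep(\Delta,d,\sigma)$ if and only if $\kappa\equiv\kappa_0+\kappa_1$ for some disjoint $\kappa_0,\kappa_1$ with
\[
\kappa_0\notin P,\qquad(G,\kappa_0,P)\in\textstyle\bigcup\mathcal Y,\qquad(G,\kappa_1)\in\Rep(\Delta,d).
\]
For necessity, take as $\kappa_0$ the summand outside $P$ in Lemma \ref{L:local}(i), and as $\kappa_1$ the sum of the others. For sufficiency, move the two representations into $\id{\kappa_0}$ and $\id{\kappa_1}\subseteq P$, and apply (B) and (A). Thus $\Rep(\Delta,d,\sigma)$ is determined by $d$, $\mathcal Y$ and $\Rep(\Delta,d)$. Each member of $\mathcal Y$ has a smaller modulus or an empty carrier, so induction on $d$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:letters}]
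Consider first the pointed algebras $(W(G,d,\kappa),P)$ for fixed $d$. By Lemma \ref{L:coord}, we may replace $\kappa$ in each condition \eqref{E:system} by a further unknown $y_0$ subject to $y_0\equiv\kappa$. Let $\vec y=(y_0,\dots,y_m)$ list all unknowns.

Choose a complete unimodular fan in $\mathbb R^{m+1}$ on whose cones $|s|$ and all $|s_j|$ are linear. For each primitive generator $v$ of a ray, let $h_v$ be the function that is linear on cones, is $1$ at $v$, and is $0$ at the other generators. By unimodularity, $h_v$ has integer coefficients, so it is given by an $\ell$-group term (see \cite{Bey} and \cite[Ch.\ 9]{CDM}). The maps
\[
\vec y\mapsto(h_v(\vec y))_v\qquad\text{and}\qquad(g_v)_v\mapsto\sum_v g_vv
\]
are inverse bijections between $G^{m+1}$ and the nonnegative families whose meets over nonfaces vanish. Under them, $|s|(\vec y)=\sum|s|(v)g_v$, and similarly for the $s_j$. These assertions hold in $\mathbb R$, hence in all o-groups by (F5), and hence in all $\ell$-groups.

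Let $\Delta$ be the subcomplex induced on the vertices with $s(v)=0$, and let $\lambda_v$ be the $0$-th coordinate of $v$. Solutions of $s(\vec y)=0$ and $y_0\equiv\kappa$ correspond to $(\Delta,d)$-representations of $\kappa$. Whether $s_j(\vec y)\in P$ depends only on the carrier. So the type of $(W(G,d,\kappa),P)$ is determined by which classes $\Rep(\Delta,d,\sigma)$ contain $(G,\kappa,P)$. By Proposition \ref{P:finite}, there are finitely many such types.

A cancellative hoop $W$ with a proper prime filter $P$ has the type of $(\Z^-,\{1\})$, where $\Z^-$ is the negative cone of $\Z$ and $1$ denotes its top. Indeed, $(W,P)\preceq(W/P,\{1\})\preceq(\Z^-,\{1\})$ by (F5), and the powers of an element outside $P$ give the converse.

Now decompose an arbitrary letter by Lemma \ref{L:product}. Its filter is proper on exactly one factor, so the letter has the form $(W_1\times W_2,P_1\times W_2)$, where $W_1$ is of one of the two kinds above. A hoop letter has the type of $(W_1,P_1)$, by the projection and the embedding $w\mapsto(w,1)$. An MV-letter solves $(\gamma,\Theta,\Xi)$ if and only if $(W_1,P_1)$ does and $\gamma\approx1$ is solvable in every other factor. Its type is thus determined by that of $(W_1,P_1)$ and the set of types of the other factors, pointed by their maximal filters.
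\end{proof}

\section{Extensions of basic logic}\label{S6}

Consider the BL-chains with $\omega$ components
\[
\two_\omega=\two\oplus\two\oplus\two\oplus\cdots\qquad\text{and}\qquad\mathbf Z_\omega=\two\oplus\Z^-\oplus\Z^-\oplus\cdots.
\]

\begin{Theorem}\label{T:main}
Let $\V$ be a variety of BL-algebras.
\begin{enumerate}[\normalfont(i)]
\item If $\V$ contains $\I$ or $\two\oplus\I$, then it is $\mathcal Q$-universal.
\item Otherwise, $\mathcal Q(\V)$ is at most countable and has no infinite descending chains or antichains. Moreover, every subquasivariety of $\V$ is finitely based and has a decidable quasiequational theory.
\item $\mathcal Q(\V)$ is finite if and only if $\V$ omits $\I$, $\two\oplus\I$, $\two_\omega$ and $\mathbf Z_\omega$.
\end{enumerate}
\end{Theorem}

We call the varieties in (ii) \emph{tame}. In logical terms, we obtain the following.

\begin{Corollary}
For an axiomatic extension of $\mathbf{BL}$, the following are equivalent: it has at most countably many extensions; all its extensions are finitely axiomatizable; all its extensions have decidable derivability; its variety is not $\mathcal Q$-universal.
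\end{Corollary}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(ii)} and \textup{(iii)}]
Let $\V$ be tame and nontrivial. The first component of a chain in $\V$ is an MV-algebra in $\V$, and the other components belong to $\V_\two$. Both classes omit $\I$, so ranks are bounded. By Lemma \ref{L:eps}, $\V\subseteq\mathsf{BL}_n$ for some $n$. It suffices to prove (ii) for $\mathsf{BL}_n$.

By Theorem \ref{T:letters}, the types of MV-letters and of hoop letters satisfying $\varepsilon_n^2\approx\varepsilon_n$ form a finite alphabet, in which we keep the two sorts disjoint. Each comb in $\mathsf{BL}_n$ determines a word. For $\K\in\mathcal Q(\mathsf{BL}_n)$, let $D(\K)$ be the set of subwords of the words of the combs in $\K$. Call a word \emph{initial} if it consists of an MV-type followed by hoop types. Theorem \ref{T:comb} and Lemma \ref{L:compare} give:
\begin{quote}
$\gamma\rhd\varphi$ is refuted in $\K$ if and only if the query $(\gamma,\emptyset,\{\varphi\})$ is solved by a comb whose word is an initial word in $D(\K)$.
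\end{quote}
Therefore $\K\subseteq\K'$ if and only if $D(\K)\subseteq D(\K')$. By Theorem \ref{T:Higman}, $\mathcal Q(\mathsf{BL}_n)$ is countable and has no infinite descending chains or antichains. As $\mathsf{BL}_n$ is finitely based, the descending chain condition shows that each $\K$ is finitely based. In particular, its valid rules are recursively enumerable.

To enumerate the refuted rules, note that $D(\K)$ is decidable by Theorem \ref{T:Higman}. By Lemma \ref{L:compare}, it remains to decide whether a letter of a given type solves a given query. The Wajsberg hoops (or MV-algebras) that satisfy $\varepsilon_n^2\approx\varepsilon_n$, pointed by a proper prime filter, form a finitely axiomatizable elementary class. Queries are existential sentences, so two queries that agree on its finitely generated members agree on the whole class. By Theorem \ref{T:letters}, there are thus finitely many queries up to provable equivalence. Fix representatives and the finite table of their truth values on the types. Given a query, search for a proof of its equivalence to a representative and consult the table. This proves (ii).

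For (iii), suppose that $\V$ is tame. If its chains have at most $k$ components, its combs have at most $k$ letters, since spines are quotients. Then there are finitely many sets $D(\K)$ with $\K\subseteq\V$. Suppose instead that there is no such bound. Each component contains $\two$ or $\Z^-$, so $\V$ contains all finite initial sums of $\two_\omega$ or all those of $\mathbf Z_\omega$. It then contains their union. Conversely, in either case these finite sums generate pairwise distinct varieties by J\'onsson's lemma, because a bound on the number of components is preserved by ultraproducts, subalgebras and quotients. Together with (i), this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(i)}]
For $\VV(\I)$ this is due to Adams and Dziobiak \cite{AD}. For $\VV(\two\oplus\I)$ we apply their criterion to a family of connected polyhedra.

We use the following facts from \cite{Mu}. The McNaughton functions on a rational polyhedron form a finitely presented MV-algebra. Its quotient by a principal filter is obtained by restriction to the set where the generator is $1$. Homomorphisms between such algebras are induced by \emph{$\Z$-maps} in the opposite direction, that is, by continuous piecewise affine maps with integer coefficients. Under a $\Z$-map, the denominator of the image of a rational point divides the denominator of that point.

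For a finite nonempty set $S$ of odd primes, take the tree with centre $c$ and one \emph{arm} $c,m_p,t_p$ of length two for each $p\in S$. Give its vertices the weights
\[
\lambda_c=2,\qquad\lambda_{m_p}=2p,\qquad\lambda_{t_p}=p.
\]
Let $X_S$ be the set of nonnegative real vectors $w$, indexed by the vertices, whose support lies in an edge and for which $\sum\lambda_vw_v=1$. This is a realization of the tree. Let $A_S$ be the algebra of McNaughton functions on $X_S$, and put $s_p=1-w_{t_p}\in A_S$. By Lemma \ref{L:fibre}, $C_S=\two\oplus A_S$ belongs to $\VV(\two\oplus\I)$. Let $\mathsf M$ be the quasivariety generated by all $C_S$.

\begin{Claim}\label{C:geo}
Let $\phi\colon X_Y\to X_S$ be a $\Z$-map. Then $Y\subseteq S$. If $s_p\circ\phi\ne1$, then $p\in Y$ and the image of $\phi$ contains the arm of $p$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Denominators are even on the edge $cm_p$ and divisible by $p$ on the edge $m_pt_p$. The only point with denominator dividing $2$ is $c$. The only point with denominator dividing an odd prime $p$ is $t_p$, if that vertex is present. So $Y\subseteq S$, and $\phi$ fixes $c$ and each $t_p$ with $p\in Y$. By connectedness, its image contains the corresponding arms. If $p\notin Y$, the rational points with denominator prime to $p$ are dense in $X_Y$. None of them is sent to the edge $m_pt_p$, so $s_p\circ\phi=1$.
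\end{proof}

\begin{Claim}\label{C:fp}
Let $B\in\QQ(\{C_Y:Y\in\mathcal F\})$ and let $f\colon C_S\to B$ be a homomorphism. If $a,b\in A_S$ satisfy $f(a)=1\ne f(b)$, there are $Y\in\mathcal F$ and a $\Z$-map $\phi\colon X_Y\to X_S$ with $a\circ\phi=1\ne b\circ\phi$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Present $A_S$ by generators $\vec x$ and a relation $\theta=1$, and regard $a,b$ as terms. Let a subscript $z$ indicate that $0$ has been replaced by a new variable $z$. The conditions
\[
\neg z=0,\quad z^2=z,\quad z\le x_i,\quad\theta_z=1,\quad a_z=1,\quad b_z\ne1
\]
are satisfied in $B$, with $z$ the image of the least element of $A_S$. They express the failure of a quasiequation, so they are satisfied in some $C_Y$ with $Y\in\mathcal F$. There $z$ is an idempotent of $A_Y$, and $z\ne1$ since $b_z\ne1$. As $X_Y$ is connected, $z$ is the least element of $A_Y$. So the values of $\vec x$ define the required homomorphism of MV-algebras $A_S\to A_Y$.
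\end{proof}

\begin{Claim}\label{C:emb}
Let $B\in\mathsf M$ and let $f\colon C_S\to B$ be a homomorphism. If $T=\{p\in S:f(s_p)\ne1\}$ is nonempty, then $C_T$ embeds into $B$.
\end{Claim}

\begin{proof}[Proof of the Claim]
On $A_S$, the map $f$ factors through restriction to the polyhedron $Z\subseteq X_S$ on which $w_{t_q}=0$ for all $q\in S\smallsetminus T$. Define a $\Z$-map $r\colon Z\to X_T$ by replacing $w_c$ with $w_c+\sum_{q\in S\smallsetminus T}qw_{m_q}$ and deleting the coordinates $m_q,t_q$ for $q\notin T$. It is the identity on $X_T$.

For $a\in A_T$, let $\tilde a\in A_S$ extend $a\circ r$. Then $a\mapsto f(\tilde a)$ defines a homomorphism $C_T\to B$. Suppose that $f(\tilde a)=1$, and let $p\in T$. By Claim \ref{C:fp} with $b=s_p$ and Claim \ref{C:geo}, $\tilde a$ is $1$ on the arm of $p$. Hence $a=1$, and the homomorphism is injective.
\end{proof}

For $\mathsf N\in\mathcal Q(\mathsf M)$, put $h(\mathsf N)=\{\emptyset\}\cup\{S:C_S\in\mathsf N\}$. Restriction embeds $C_{S\cup T}$ into $C_S\times C_T$, so $h(\mathsf N)\in\mathcal S$. Clearly $h$ preserves meets and bounds.

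If $C_S\in\mathsf N_1\lor\mathsf N_2$, then $C_S$ embeds into some $B_1\times B_2$ with $B_i\in\mathsf N_i$. Applying Claim \ref{C:emb} to the two projections gives $T_i\in h(\mathsf N_i)$ with $S=T_1\cup T_2$. So $h$ preserves joins.

Finally, let $\mathcal F\in\mathcal S$ and $\mathsf N=\QQ(\{C_Y:\emptyset\ne Y\in\mathcal F\})$. If $C_S\in\mathsf N$ and $p\in S$, Claims \ref{C:fp} and \ref{C:geo} yield $Y\in\mathcal F$ with $p\in Y\subseteq S$. Thus $S\in\mathcal F$, and $h(\mathsf N)=\mathcal F$. So $h$ is surjective and Theorem \ref{T:AD} applies.
\end{proof}

\section{Structural completeness in basic logic}\label{S7}

The hereditary forms of structural completeness admit the following description.

\begin{Theorem}\label{T:HSC}
A variety of BL-algebras is
\begin{enumerate}[\normalfont(i)]
\item hereditarily ASC if and only if it omits $\Lu_p^\infty$ and $\two\oplus\Lu_p^\infty$ for every prime $p$;
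\item HSC if and only if it omits $\Lu_p$ and $\two\oplus\Lu_p^\infty$ for every prime $p$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T:fb}
A finitely based variety of BL-algebras is SC if and only if it is HSC, and it is ASC if and only if it is hereditarily ASC. In particular, this holds for all tame varieties.
\end{Theorem}

The assumption of a finite basis cannot be dropped.

\begin{Theorem}\label{T:wildSC}
There is a continuum of SC varieties of BL-algebras that contain $\two\oplus\I$. They are $\mathcal Q$-universal and are not hereditarily ASC.
\end{Theorem}

\begin{Corollary}\label{C:decide}
Given finitely many axioms over $\mathbf{BL}$, one can decide whether the resulting logic is SC, whether it is ASC, and whether its lattice of extensions is finite, denumerable or uncountable.
\end{Corollary}

\begin{Corollary}\label{C:tnorm}
If a continuous t-norm has a \L ukasiewicz summand, its variety is $\mathcal Q$-universal and is not ASC. Otherwise, its variety is tame and HSC.
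\end{Corollary}

We begin with the negative half of Theorems \ref{T:HSC} and \ref{T:fb}. The role played below by $\Lu_{d,1}$ is familiar from Gispert's work on MV-algebras \cite{Gi16}.

\begin{Proposition}\label{P:notASC}
A finitely based variety $\V$ that contains $\Lu_p^\infty$ or $\two\oplus\Lu_p^\infty$ for a prime $p$ is not ASC.
\end{Proposition}

\begin{proof}
Consider the variety of MV-algebras in $\V$ and, for each nontrivial chain $L\in\V$, the variety of Wajsberg hoops in $\V_L$. By Lemma \ref{L:fibre}(ii), these are finitely many varieties. Choose $N\ge1$ bounding the ranks in those that omit $\I$. Let $\gamma(x,y)$ be a $0$-free formula that has value $1$ exactly when
\[
x^p=x^{p+1},\qquad x\to x^p=x^{p-1},\qquad x\le y^N,\qquad(y\to x)\to x=y.
\]
Suppose that these hold in a chain. If $x=1$, then $y=1$. If $x\ne1$, then $x^p$ is the least element of the component of $x$, and $y$ belongs to that component. Writing the component as $\Gamma(H,u)$, we also have $p(u-x)=u$.

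The rule $\gamma\rhd y$ is active, since $\gamma(1,1)=1$. It is refuted in $\Lu_p^\infty$ by $x=(p-1,0)$ and $y=(p,-1)$, so it is not derivable. We show that it is admissible.

Suppose that $\gamma(s,t)\approx1$ holds in $\V$, while $t\approx1$ fails in a finitely generated chain of $\V$. Let $S$ be the component containing a value $t\neq1$. After collapsing the later components, the chain is $S$ or $L\oplus S$, and the value of $s$ lies in $S$ too. In the first case, let $\mathsf W$ be the variety of MV-algebras in $\V$. In the second, let $\mathsf W$ be the variety of Wajsberg hoops in $\V_L$, and replace $s,t$ by $s^\Pi,t^\Pi$, where $\Pi$ is the pattern of the assignment in $L$. By \eqref{E:pattern}, in both cases $\gamma(s,t)\approx1$ holds in $\mathsf W$ and $t(\vec a)\ne1$ for some $\vec a$ in $S\in\mathsf W$.

If $\I\in\mathsf W$, then $s$ defines a continuous function on a cube with values in $\{1-\frac1p,1\}$. Its value at $(1,\dots,1)$ is Boolean, so it is constantly $1$. Then $t\approx1$ holds in $\I$, and hence in $S$ by (F3), a contradiction.

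So $S$ has some rank $d\le N$. Since $t(\vec a)\ne1$ and $t(\vec a)^N\ge s(\vec a)>0$ in $S$, the chain $S$ is not simple. By (F4), $\Lu_{d,1}\in\mathsf W$. Choose $\vec b$ in $\Lu_{d,1}$ with the same image in $\Lu_d$ as $\vec a$. The image of $s(\vec b)$ is that of $s(\vec a)$, so $s(\vec b)\ne1$. As $\gamma(s,t)\approx1$ holds in $\Lu_{d,1}$, the unit $(d,1)$ is divisible by $p$, which is false.
\end{proof}

\begin{Proposition}\label{P:positive}
Suppose that $\V$ omits $\Lu_p^\infty$ and $\two\oplus\Lu_p^\infty$ for all primes $p$, and let $\K\in\mathcal Q(\V)$. If a rule is refuted in $\VV(\K)$ and its premise is satisfiable in $\two$, then it is refuted in $\K$.
\end{Proposition}

\begin{proof}
By (F3), $\V$ is tame, so it is contained in some $\mathsf{BL}_n$. The rule is refuted in a chain $S$ that is a quotient of a finitely generated free algebra of $\K$. By Theorem \ref{T:comb}, $S$ is the spine of a comb $C\in\K$. Decompose a letter of $C$ by Lemma \ref{L:product}, and let $(W,P)$ be the factor on which its filter is proper. We claim that
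\begin{equation}\label{E:lift}
(W/P,\{1\})\preceq(W,P).
\end{equation}

For cancellative $W$, both sides have the type of $\Z^-$. Let $W=W(G,d,\kappa)$. If $G=0$, there is nothing to prove. If $G\ne0$, then $W$ has a nonsimple chain quotient of rank $d$. By (F4), $\V$ or $\V_\two$ contains $\Lu_d^\infty$, hence also $\Lu_p^\infty$ for each prime $p\mid d$. So $d=1$, and we may take $\kappa=0$. If $P=G$, the embedding of $\two$ into $W$ gives \eqref{E:lift}. Otherwise $G/P$ is a nontrivial o-group, so $(W/P,\{1\})\preceq(\Lu_1^\infty,\{1\})$ by Lemma \ref{L:coord} and (F5). Any positive $g\in G\smallsetminus P$ determines an embedding $(k,m)\mapsto(k,mg)$ of $\Lu_1^\infty$ into $W$ under which the preimage of $P$ is $\{1\}$. This proves \eqref{E:lift}.

Write the first letter of $C$ as $(W_1\times W_2,P_1\times W_2)$, with $(W_1,P_1)$ its distinguished factor. Then $C\cong C_1\times W_2$, where $C_1$ is the comb with first letter $(W_1,P_1)$ and the same hoop letters. Each hoop letter has the type of its distinguished factor. Regard $S$ as the comb whose letters are its components, pointed by $\{1\}$. By \eqref{E:lift} and Lemma \ref{L:compare}, $S\preceq C_1$, so the rule is refuted in $C_1$. Its premise is satisfiable in $\two$, hence in $W_2$. Thus the rule is refuted in $C$.
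\end{proof}

\begin{proof}[Proof of Theorems \ref{T:HSC} and \ref{T:fb}]
Suppose that $\V$ omits the chains in Theorem \ref{T:HSC}(i), and let $\K\in\mathcal Q(\V)$ be nontrivial. Apply Proposition \ref{P:positive} to $\QQ(F_\K(\omega))$, which generates the variety $\VV(\K)$. It shows that every active admissible rule of $\K$ is derivable. So $\V$ is hereditarily ASC.

Suppose that $\V$ omits the chains in Theorem \ref{T:HSC}(ii). Since $\Lu_p$ embeds into $\Lu_p^\infty$, it omits those in (i). Moreover, the first component of each nontrivial chain in $\V$ has rank $1$, so each nontrivial member of $\V$ maps onto $\two$. The satisfiability assumption of Proposition \ref{P:positive} is then automatic. Hence $\K=\VV(\K)$ for all $\K\in\mathcal Q(\V)$, and $\V$ is HSC.

Conversely, $\VV(\Lu_p^\infty)$ and $\VV(\two\oplus\Lu_p^\infty)$ are tame by Lemma \ref{L:eps}. They are finitely based by Theorem \ref{T:main}, so they are not ASC by Proposition \ref{P:notASC}. A variety containing $\Lu_p$ is not SC: the rule $x^{p-1}\leftrightarrow\neg x\rhd0$ is refuted in $\Lu_p$, and it is admissible because its premise is unsatisfiable in $\two$. This proves Theorem \ref{T:HSC}. For finitely based $\V$, the last observation and Proposition \ref{P:notASC} apply to $\V$ itself, which gives Theorem \ref{T:fb}.
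\end{proof}

For Theorem \ref{T:wildSC} we need a partial embedding lemma of the kind found in \cite{Gi02}.

\begin{Lemma}\label{L:partial}
Let $X$ be a finite partial subalgebra of a nontrivial Wajsberg chain $S$. There is $m\ge1$ such that $X$ embeds into $\Lu_{mr}$ for all sufficiently large $r$, and either $m=1$ or $\Lu_m$ embeds into $S$.
\end{Lemma}

\begin{proof}
If $S$ is cancellative, $X$ embeds into $\Z^-$ by (F5), and so into $\Lu_r$ for all large $r$.

Let $S=\Gamma(H,u)$. The subgroup $H_0$ generated by $X$ and $u$ is free of finite rank. So $u=mv$, where $m\ge1$ and $v$ belongs to a basis of $H_0$. The multiples of $v$ give a copy of $\Lu_m$ in $S$. By (F5), some group homomorphism $H_0\to\mathbb R$ preserves the strict signs of the nonzero elements among $v$, $x$, $u-x$, $x-y$ and $x+y-u$, for $x,y\in X$. Rescale it so that $v\mapsto1$. For all large $r$, we can round its values on the other basis elements to multiples of $1/r$ without changing these signs. Multiplication by $r$ then gives the required embedding.
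\end{proof}

\begin{proof}[Proof of Theorem \ref{T:wildSC}]
Let $f$ be any function from primes to integers with $f(q)\ge q$. Let $\mathcal K_f$ consist of the trivial chain and the BL-chains with first component $\two$ that satisfy the following for each prime $q$:
\begin{quote}
if $\Lu_q$ embeds into a component, all later components satisfy $y^{f(q)}\approx y^{f(q)+1}$.
\end{quote}
This class is elementary and closed under subalgebras. It is closed under quotients, because a quotient can alter only the last of the surviving components. By J\'onsson's lemma, the subdirectly irreducible members of $\V^f=\VV(\mathcal K_f)$ belong to $\mathcal K_f$. Hence $\two\oplus\Lu_q\oplus\Lu_n\in\V^f$ if and only if $n\le f(q)$, and distinct functions give distinct varieties. Each contains $\two\oplus\I$. In view of Theorems \ref{T:main} and \ref{T:HSC}, it remains to show that $\V^f$ is SC. This follows from the next two claims.

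\begin{Claim}
A rule refuted in $\V^f$ is refuted in a finite member of $\mathcal K_f$.
\end{Claim}

\begin{proof}[Proof of the Claim]
The rule is refuted in some $\two\oplus S_1\oplus\dots\oplus S_k\in\mathcal K_f$. Let $X_i$ consist of $1$ and the values of its subformulas that lie in $S_i$. We choose embeddings of $X_i$ into $\Lu_{n_i}$ successively for $i=k,\dots,1$. If $S_i$ is finite, take $\Lu_{n_i}=S_i$. Otherwise, use Lemma \ref{L:partial} to take $n_i=m_ir_i$, where $r_i$ is a large prime with $r_i\ge n_j$ for all $j>i$. The rule is refuted in $\two\oplus\Lu_{n_1}\oplus\dots\oplus\Lu_{n_k}$.

To see that this chain is in $\mathcal K_f$, let $q$ be a prime divisor of $n_i$. If $q=r_i$, then $n_j\le f(q)$ for all $j>i$. Otherwise $\Lu_q$ embeds into $S_i$. Then each later $S_j$ satisfies $y^{f(q)}\approx y^{f(q)+1}$, so it is finite and was left unchanged.
\end{proof}

\begin{Claim}
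Every finite chain $\two\oplus T\in\mathcal K_f$ belongs to $\QQ(F_{\V^f}(\omega))$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Choose a prime $q\ge|T|$, and put $L=\two\oplus\Lu_q$. Then $L\oplus T\in\mathcal K_f$, so this chain is a quotient of a finitely generated free algebra of $\V^f$. By Theorem \ref{T:comb}, it is the spine of a comb $C\in\QQ(F_{\V^f}(\omega))$. By uniqueness of components,
\[
C=W_0\oplus_{P_0}(W_1\oplus_{P_1}U),\qquad W_0/P_0\cong\two,\qquad W_1/P_1\cong\Lu_q,
\]
where $U$ maps onto $T$.

Since $L\oplus U$ is a quotient of $C$, we have $U\in(\V^f)_L$. If $U'$ is a subdirectly irreducible member of $(\V^f)_L$, then $L\oplus U'$ is subdirectly irreducible and so lies in $\mathcal K_f$. Hence $U$ satisfies $y^{f(q)}\approx y^{f(q)+1}$. Thus $\two\oplus U$ satisfies this equation and $x\land\neg x\approx0$. By Theorem \ref{T:HSC}, it generates an HSC variety, so $\QQ(\two\oplus U)$ is closed under quotients. As $\two\oplus U$ embeds into $C$, we conclude that $\two\oplus T\in\QQ(C)$.
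\end{proof}

Thus every rule refuted in $\V^f$ is refuted in its free algebra.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:decide}]
Equations can be decided in $\I$ and $\two\oplus\I$ by linear real arithmetic. They can be decided in $\Lu_p$, $\Lu_p^\infty$, $\two\oplus\Lu_p^\infty$, $\two_\omega$ and $\mathbf Z_\omega$ by Presburger arithmetic, uniformly in $p$. For the last two chains, an equation in $k$ variables need only be tested on the first $k+1$ components. Theorem \ref{T:main} therefore decides the size of the lattice.

If the variety is not tame, it contains $\Lu_2^\infty$ or $\two\oplus\Lu_2^\infty$, so it is not ASC by Proposition \ref{P:notASC}. If it is tame, search for an $n$ and a derivation of $\varepsilon_n^2\approx\varepsilon_n$ from its axioms. By Lemma \ref{L:eps} and Theorems \ref{T:HSC} and \ref{T:fb}, it then suffices to test the excluded chains for $p\le2n$.
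\end{proof}

\begin{proof}[Proof of Corollary \ref{C:tnorm}]
The variety generated by a continuous t-norm is finitely based \cite{EGM}. If there is a \L ukasiewicz summand, the variety contains $\I$ or $\two\oplus\I$, so Theorem \ref{T:main} and Proposition \ref{P:notASC} apply. Otherwise, every component of the generating chain is $\two$ or cancellative. The chain then satisfies
\[
(x\to x^2)\lor((x^2\to x^3)\to x)\approx1.
\]
This equation fails at the atom of $\Lu_p$ for every prime $p$. So the variety omits $\I$, $\two\oplus\I$ and all chains in Theorem \ref{T:HSC}(ii).
\end{proof}

\end{document}
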